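\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of survival and the shape theorem\\ for branching random walk with non-local competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Bolker--Pacala--Dieckmann--Law model, particles on $\Z^d$ branch, jump, and kill one another at rates given by a competition kernel. Maillard and Penington showed that at large population density the system survives with high probability, and that its asymptotic shape is close to that of the branching random walk without competition. We give a short proof of both results. It follows two weighted particle counts along the edges of a space-time grid, and it handles the infinite-range dependence between edges with one application of Bernstein's inequality for martingales. The proof also works under weaker assumptions: exponential decay of the competition kernel is replaced by a tightness condition, and the jumps need not be bounded.
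\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 60K35; 60J80; 92D25.

\section{Introduction}

\subsection{Definition of the model}

Fix $d\ge1$, a jump rate $\gamma>0$, and a probability distribution $p$ on $\Z^d$ such that
\begin{equation}\label{eq:p}
\{y:p(y)>0\}\text{ spans }\R^d
\qquad\text{and}\qquad
\sum_y p(y)e^{r\|y\|}<\infty\quad\text{for all }r>0.
\end{equation}
A competition kernel is a summable function $\Lambda:\Z^d\to[0,\infty)$ that is not identically zero. Its \emph{population density} is
\[
N=\Big(\sum_y\Lambda(y)\Big)^{-1}.
\]
\emph{Branching random walk with non-local competition} (BRWNLC), also known as the Bolker--Pacala--Dieckmann--Law (BPDL) model \cite{BP,LD}, is a Markov chain $(\xi_t)_{t\ge0}$ on finite particle configurations. There are $\xi_t(x)$ particles at $x\in\Z^d$, and each of them
\begin{itemize}
\item produces a new particle at $x$ at rate $1$;
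\item moves to $x+y$ at rate $\gamma p(y)$;
\item dies at rate $K_t(x)=\sum_y\Lambda(y)\xi_t(x-y)$.
\end{itemize}
The number of particles is dominated by a Yule process, so the chain does not explode. Its law when started from $\xi$ is denoted by $\P_\xi$, and $S_t=\{x:\xi_t(x)>0\}$ is the set of occupied sites.

\subsection{Main results}

The kernels we consider satisfy, for some $\lambda,\ep,R>0$,
\begin{equation}\label{eq:Lambda}
N\Lambda(0)\ge\lambda
\qquad\text{and}\qquad
N\sum_{\|y\|>R}\Lambda(y)\le\ep .
\end{equation}

\begin{theorem}[Global survival]\label{th:survival}
Let $\lambda>0$. There is $\ep=\ep(\gamma,p,\lambda)>0$, and for all $\delta,R>0$ there is $N_0=N_0(\delta,\gamma,p,\lambda,R)$, such that if $\Lambda$ satisfies \eqref{eq:Lambda} and $N\ge N_0$, then
\[
\P_\xi(S_t\neq\emptyset\ \text{for all }t\ge0)>1-\delta
\]
for every finite non-empty configuration $\xi$.
\end{theorem}

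To describe the spread of the population, put
\[
m(\theta)=\gamma\sum_yp(y)(e^{\theta\cdot y}-1),
\qquad
I(v)=\sup_{\theta\in\R^d}\big(\theta\cdot v-m(\theta)\big).
\]
Thus $I$ is the rate function of the walk performed by a single particle. Its level set
\begin{equation}\label{eq:I1}
\mathcal I_1=\{I\le1\}=\{v\in\R^d:\theta\cdot v\le1+m(\theta)\text{ for all }\theta\in\R^d\}
\end{equation}
is the asymptotic shape in the absence of competition \cite{Biggins}. Let $d_H$ be the Hausdorff distance.

\begin{theorem}[Shape theorem]\label{th:shape}
Let $\delta,\lambda>0$. There is $\ep=\ep(\delta,\gamma,p,\lambda)>0$, and for all $R>0$ there is $N_0=N_0(\delta,\gamma,p,\lambda,R)$, such that if $\Lambda$ satisfies \eqref{eq:Lambda} and $N\ge N_0$, then
\[
\P_{\delta_0}\Big(\limsup_{t\to\infty}d_H\big(t^{-1}S_t,\mathcal I_1\big)<\delta\Big)>1-\delta .
\]
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of Maillard and Penington \cite{MP}. There, $p$ has finite range, and the second condition in \eqref{eq:Lambda} is replaced by
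\[
N\Lambda(y)\le e^{-\kappa\|y\|}\qquad\text{for }\|y\|\ge R,
\]
with a constant $\kappa$ supplied by the theorem. To recover their statements, take $\kappa=1$, choose $R'\ge R$ with $\sum_{\|y\|>R'}e^{-\|y\|}\le\ep$, and apply our theorems with $R'$ in place of $R$. Any other $\kappa>0$ would do as well. Our theorems also cover $\Lambda=\Lambda_1/N$ with $N$ large, for every probability distribution $\Lambda_1$ with $\Lambda_1(0)>0$, however slowly it decays.

\subsection{Discussion and comparison with the literature}

\paragraph{Previous works on the BPDL model.}
Competition between different sites destroys monotonicity. Survival was proved for related models by Etheridge \cite{Etheridge}, when dispersal dominates the competition kernel, and by Birkner and Depperschmidt \cite{BD}, in discrete time and with finite range. Birkner, Callegaro and \v{C}ern\'y \cite{BCC} recently obtained an exact spreading speed for a class of non-monotone systems on $\Z$, again in discrete time and with finite range. We do not address the existence of an exact speed at fixed $N$.

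To our knowledge, \cite{MP} contains the only earlier proof for the present model. From it we take the outer frame of the argument: the reduction to a single particle, an initial growth phase, a grid generated by two velocities, and a contour argument based on a bound $b^n$ for the probability that $n$ given edges are closed. Most of the work in \cite{MP} goes into that bound. It uses branching trees with resiliences, a multi-scale `coming down from infinity' estimate, a construction with particles of three colours, large deviations for paths, and an induction over the ranges of bad events. None of these is needed here. Apart from textbook facts, the only result we quote is Lemma~\ref{lem:Bernstein}.

\paragraph{The large population limit.}
For large $N$, the density $\xi_t/N$ approximately solves a non-local Fisher--KPP equation; see Fournier and M\'el\'eard \cite{FM}. Hamel and Ryzhik \cite{HR} prove spreading for the analogous partial differential equation by first bounding the solution and then linearising where it is small. We follow this principle, as does \cite{MP}, but apply it to weighted sums. Testing an equation against a positive function adapted to its linear part goes back to Kaplan \cite{Kaplan}, and summable weights are a standard tool for particle systems since Liggett and Spitzer \cite{LS}. The control of fluid limits by martingale inequalities is surveyed in \cite{DaN}. Combining a deterministic limit with a block construction is the method of Durrett and Neuhauser \cite{DuN}.

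\subsection{Proof outline}

\paragraph{Two weighted counts.}
Let a point $z$ move with a velocity $v$ in the interior of $\mathcal I_1$, and consider
\[
\Phi=\frac1N\sum_x\xi_t(x)\phi(x-z),\qquad \Psi=\frac1N\sum_x\xi_t(x)\psi(x-z).
\]
The weight $\psi$ decays slowly. On-site competition gives $\Psi$ a negative drift when it is large, and a bound on $\Psi$ implies that the killing rate at $x$ is $O((1+\|x-z\|)^{2d})$. The weight $\phi$ decays very fast. Without competition, the contribution to $\Phi$ of a particle at $x$ grows in mean at a rate at least of order $(1+\|x-z\|)^{2d+1}$. This beats the killing rate far from $z$. If $\Phi$ is small it also beats the killing rate near $z$, since the density there is then low. So, for small $h$ and large $B$, the drift preserves the condition
\[
\Phi\ge h\quad\text{and}\quad\Psi\le B.
\]
Because the upper bound is part of the condition, it is passed from one block to the next, and we never need a bound on the whole configuration.

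\paragraph{Dependence in space and time.}
The condition can only be lost along an edge of the grid if the martingale part of $\Phi$ or $\Psi$ makes an excursion of fixed size. If this happens on $n$ edges, then a signed sum of $n$ stopped martingales is at least of order $n$. The translated weights have a bounded sum, so this martingale has jumps $O(1/N)$ and quadratic variation $O(n/N)$. Such an event has probability at most $e^{-cNn}$. No independence between edges is used.

\subsection{Overview of the article}

Section~\ref{sec:mart} introduces the martingales. Section~\ref{sec:thm} deduces both theorems from Proposition~\ref{prop:main}. That proposition is proved in Section~\ref{sec:prop} using two deterministic lemmas, whose proofs are in Section~\ref{sec:lemmas}.

\subsection{Notation}

The Euclidean norm and scalar product are $\|x\|$ and $\theta\cdot x$. The segment joining $v_1$ and $v_2$ is $[v_1,v_2]$, and the interior of $\mathcal I_1$ is $\mathcal I_1^\circ$. We let $\dist(X,Y)=\inf\{\|x-y\|:x\in X,\,y\in Y\}$, which is infinite if either set is empty. Sums over $x$ or $y$ run over $\Z^d$. We write $|\xi|=\sum_x\xi(x)$, $u_t=\xi_t/N$ and $\langle u,f\rangle=\sum_xu(x)f(x)$.

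\section{Martingales of the particle system}\label{sec:mart}

The mean effect of branching and jumping is described by the operator
\[
Af(x)=f(x)+\gamma\sum_yp(y)\big(f(x+y)-f(x)\big),
\]
which we apply to functions on $\Z^d$ or on $\R^d$. For a bounded predictable family $f=(f_s(x))_{s\ge0,\,x\in\Z^d}$, put
\[
M_t(f)=\sum_{0<s\le t}\langle u_s-u_{s-},f_s\rangle-\int_0^t\langle u_s,Af_s-K_sf_s\rangle\,ds .
\]
This is a sum over the transitions of the chain, minus its compensator. Hence $M(f)$ is a locally square integrable martingale, and it depends linearly on $f$. Its jumps are bounded by $2\sup|f|/N$, and its predictable quadratic variation is
\begin{equation}\label{eq:QV}
\langle M(f)\rangle_t=\frac1N\int_0^t\sum_xu_s(x)\Big[(1+K_s(x))f_s(x)^2+\gamma\sum_yp(y)\big(f_s(x+y)-f_s(x)\big)^2\Big]ds .
\end{equation}
On a time interval where $f$ is deterministic and continuously differentiable in time, the process $\langle u_t,f_t\rangle-M_t(f)$ is absolutely continuous, and almost everywhere
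\begin{equation}\label{eq:drift}
\frac{d}{dt}\big(\langle u_t,f_t\rangle-M_t(f)\big)=\langle u_t,\partial_tf_t+Af_t-K_tf_t\rangle .
\end{equation}
By \eqref{eq:p}, this also applies to $f_t(x)=e^{\theta\cdot x-t(1+m(\theta))}$, for which $M(f)$ is still a local martingale. Since $\partial_tf_t+Af_t=0$ in this case,
\begin{equation}\label{eq:W}
W_t(\theta)=\sum_x\xi_t(x)e^{\theta\cdot x-t(1+m(\theta))}
\end{equation}
is a non-negative local supermartingale, and hence a supermartingale.

We use the continuous-time form of Freedman's Bernstein inequality \cite{Freedman}.

\begin{lemma}[{\cite[Lemma 2.1]{vdG}}]\label{lem:Bernstein}
Let $M$ be a locally square integrable martingale with $M_0=0$ and jumps bounded in absolute value by $J$. Then, for all $r,V,t>0$,
\[
\P\big(M_t\ge r,\ \langle M\rangle_t\le V\big)\le\exp\Big(-\frac{r^2}{2(V+Jr)}\Big).
\]
\end{lemma}

\section{Proof of Theorems~\ref{th:survival} and~\ref{th:shape} (contour argument)}\label{sec:thm}

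\begin{lemma}\label{lem:I1}
The set $\mathcal I_1$ is compact, and $\mathcal I_1^\circ$ is non-empty and dense in it.
\end{lemma}

\begin{proof}
By \eqref{eq:I1}, the set is closed, convex and bounded, so it suffices to show that it contains a ball. Let $\mu=\gamma\sum_yyp(y)$. We have $e^s-1-s\ge\max(0,|s|-1)$ for real $s$, and $\theta\mapsto\sum_yp(y)|\theta\cdot y|$ is a norm by \eqref{eq:p}. Hence, for some $c,r>0$ and all $\theta$,
\[
1+m(\theta)-\theta\cdot\mu\ge\max(1,c\|\theta\|-\gamma)\ge r\|\theta\| .
\]
Thus $\mathcal I_1$ contains the ball of radius $r$ around $\mu$.
\end{proof}

\paragraph{Renormalization grid.}
Let $E$ be the set of oriented edges of $\N_0^2$ leading from $(i,j)$ to $(i+1,j)$ or to $(i,j+1)$. Given distinct $v_1,v_2\in\mathcal I_1^\circ$, we place the vertex $(i,j)$ at the space-time point $(iv_1+jv_2,\,i+j)\in\R^d\times\N_0$. Each edge becomes a segment of duration $1$ and velocity $v_1$ or $v_2$. A path started at the origin lies in $t[v_1,v_2]$ at time $t$.

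\begin{prop}\label{prop:main}
Let $v_1,v_2\in\mathcal I_1^\circ$ be distinct and let $\lambda>0$. There is $\ep>0$, and for all $R>0$ and $a\in(0,1)$ there are $c_0,\rho>0$, with the following property. Suppose that $\Lambda$ satisfies \eqref{eq:Lambda}, and that $\xi$ is a finite configuration with $\xi(0)\ge aN$ and $\max_x\xi(x)\le N$. Then each $e\in E$ can be declared \emph{open} or \emph{closed}, as a function of $(\xi_t)_{t\ge0}$, so that under $\P_\xi$:
\begin{enumerate}
\item if an infinite open path starts at the origin, then $\dist(S_t,t[v_1,v_2])\le\rho$ for all $t\ge0$;
\item any $n$ distinct edges are all closed with probability at most $(4e^{-c_0N})^n$.
\end{enumerate}
\end{prop}

We prove this in Section~\ref{sec:prop}. Both theorems rest on the following consequence.

\begin{lemma}\label{lem:follow}
Let $v_1,v_2,\lambda,\ep$ be as in Proposition~\ref{prop:main}. For all $\delta,R>0$ there is $N_0$ such that if $\Lambda$ satisfies \eqref{eq:Lambda} and $N\ge N_0$, then
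\[
\P_{\delta_0}\Big(\limsup_{t\to\infty}\dist(S_t,t[v_1,v_2])<\infty\Big)>1-\delta .
\]
\end{lemma}

\begin{proof}
Let $a=\min(\delta,1)/2$, assume $N\ge2$, and put $\tau=\inf\{t\ge0:\max_x\xi_t(x)\ge aN\}$.

\medskip\noindent\textbf{Step 1: initial growth.}
Before time $\tau$ we have $K_t\le a$ everywhere. So $|\xi_t|$ increases by one at rate $|\xi_t|$ and decreases by one at rate at most $a|\xi_t|$. It follows that $a^{|\xi_{t\wedge\tau}|}$ is a supermartingale, and extinction before $\tau$ has probability at most $a$.

Moreover, before $\tau$, each $\xi_t(x)$ increases at rate at least $\xi_t(x)$ and decreases at rate at most $(1+\gamma)\xi_t(x)$. By following one occupied site, we see that $\P_\xi(\tau<\infty)\ge(2+\gamma)^{-\lceil aN\rceil}$ for every finite non-empty $\xi$. By L\'evy's zero-one law, $\tau<\infty$ almost surely on survival. Hence $\P_{\delta_0}(\tau<\infty)\ge1-a$.

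On this event, $\xi_\tau(x^*)\ge aN$ for some $x^*$, and $\max_x\xi_\tau(x)\le aN+1\le N$. By the strong Markov property, Proposition~\ref{prop:main} applies to the process seen from $(x^*,\tau)$.

\medskip\noindent\textbf{Step 2: contours.}
We use the classical argument of \cite[Section 10]{Durrett}. Suppose that no infinite open path starts at the origin. The set $\mathcal A$ of vertices reachable from the origin by open paths is then a finite connected subset of $\Z^2$. The dual edges separating $\mathcal A$ from the unbounded component of $\Z^2\setminus\mathcal A$ form a self-avoiding circuit, which passes between $(-1,0)$ and $(0,0)$.

Let the circuit have length $2n$, and traverse it clockwise. Exactly $n$ of its steps go right or down. Each of these crosses an edge of $E$ leading out of $\mathcal A$, which must be closed. There are at most $3^{2n}$ such circuits. By item~2 of the proposition, the probability that there is no infinite open path is therefore at most
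\[
\sum_{n\ge2}(36e^{-c_0N})^n,
\]
and this is less than $\delta/2$ for large $N$.

If there is an infinite open path, item~1 gives $\dist(S_{\tau+t},x^*+t[v_1,v_2])\le\rho$ for all $t\ge0$. Thus $\dist(S_t,t[v_1,v_2])\le\rho+\|x^*\|+\tau\|v_1\|$ for all $t\ge\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:survival}]
Fix any two distinct points of $\mathcal I_1^\circ$. The event in Lemma~\ref{lem:follow} implies survival, so the theorem holds for a single initial particle. A larger population can only die out by first reaching size one. The strong Markov property at that time and translation invariance give the general case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shape}]
For the outer bound we argue as for branching random walk \cite{Biggins}. Almost surely, $\sup_tW_t(\theta)<\infty$ for all $\theta\in\Q^d$. By \eqref{eq:W}, whenever $x_k\in S_{t_k}$ and $t_k\to\infty$,
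\[
\limsup_{k\to\infty}\theta\cdot x_k/t_k\le1+m(\theta)\qquad\text{for all }\theta\in\Q^d .
\]
So $(x_k/t_k)$ is bounded, and its limit points lie in $\mathcal I_1$ by \eqref{eq:I1} and the continuity of $m$. Hence, almost surely, $t^{-1}S_t$ is eventually contained in any given neighbourhood of $\mathcal I_1$.

For the inner bound, use Lemma~\ref{lem:I1} to choose pairs $(v_1^i,v_2^i)$, $1\le i\le\ell$, in $\mathcal I_1^\circ$ such that $0<\|v_1^i-v_2^i\|\le\delta/3$ and every point of $\mathcal I_1$ is within $\delta/3$ of some $v_1^i$. Let $\ep$ be the smallest of the $\ell$ corresponding constants, and apply Lemma~\ref{lem:follow} to each pair with $\delta/\ell$ in place of $\delta$. For large $N$, all $\ell$ events occur with probability greater than $1-\delta$. On their intersection,
\[
\limsup_{t\to\infty}\ \sup_{v\in\mathcal I_1}\dist(v,t^{-1}S_t)\le2\delta/3 .
\]
Together with the outer bound, this proves the theorem.
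\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:prop}

Fix $v_1,v_2$ and $\lambda$. No constant in this section depends on $\Lambda$, and in particular none depends on $N$.

\subsection{Weights and constants}

The first weight is provided by the following lemma, proved in Section~\ref{sec:phi}.

\begin{lemma}\label{lem:phi}
Let $v\in\mathcal I_1^\circ$. For every sufficiently small $\eta>0$ there is $c_1\in(0,1]$ such that $\phi(x)=\exp(-\eta\|x\|^{2d+2})$ satisfies
\begin{equation}\label{eq:phi}
A\phi(x)-v\cdot\nabla\phi(x)\ge c_1(1+\|x\|)^{2d+1}\phi(x)\qquad\text{for all }x\in\R^d.
\end{equation}
\end{lemma}

Choose $\eta$ and $c_1$ so that \eqref{eq:phi} holds for both $v_1$ and $v_2$. For $\Lambda$ satisfying \eqref{eq:Lambda}, the second weight is
\begin{equation}\label{eq:psidef}
\psi(x)=\psi_0(x)+\frac N\ep\sum_{\|y\|>R}\Lambda(y)\psi_0(x+y),
\qquad\text{where }\psi_0(x)=(1+\|x\|^2)^{-d}.
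\end{equation}
We have $\|\nabla\psi_0\|\le d\,\psi_0$ and $\psi_0(x+y)\le(1+\|y\|)^{2d}\psi_0(x)$. By \eqref{eq:Lambda}, $\psi$ is a non-negative combination of translates of $\psi_0$ with total coefficient at most $2$. Hence there is $C_1$, \emph{not depending on $\ep$ or $R$}, such that for all $x\in\R^d$ and $v\in\{v_1,v_2\}$,
\begin{gather}
A\psi(x)-v\cdot\nabla\psi(x)\le C_1\psi(x),\qquad \sum_yp(y)\psi(x+y)\le C_1\psi(x),\label{eq:psi1}\\
\sum_y\psi(x+y)\le C_1,\qquad \sum_{j\in\Z}\psi\big(x+j(v_2-v_1)\big)\le C_1.\label{eq:psi2}
\end{gather}
Choose $B\ge\max(C_1,2)$ so large that
\begin{equation}\label{eq:B}
C_1r-\lambda r^2/C_1\le-1\qquad\text{for all }r\ge B-2,
\end{equation}
and set $\ep=c_1/(8B)$. Now let $R$ and $a$ be given. Choose $h\in(0,a]$ so small that
\begin{equation}\label{eq:h}
\min\Big(\frac{2B}{\psi_0(x)},\frac{2h}{\phi(x)}\Big)\le\frac{c_1}4\Big(\frac{1+\|x\|}{1+R}\Big)^{2d+1}\qquad\text{for all }x\in\R^d .
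\end{equation}
This is possible because the first term of the minimum obeys the bound outside some ball, and the second obeys it on that ball when $h$ is small. Finally, put $\beta=c_1h/4$, so that $\beta\le h/4\le1$.

\subsection{Closed edges}

Call a space-time point $(z,k)$ \emph{good} if
\[
\langle u_k,\phi(\cdot-z)\rangle\ge h\qquad\text{and}\qquad\langle u_k,\psi(\cdot-z)\rangle\le B .
\]
Let $e$ be an edge with starting point $(z,k)$ and velocity $v$. For $t\in[k,k+1]$, set
\[
z^e_t=z+(t-k)v,\qquad \phi^e_t=\phi(\cdot-z_t^e),\qquad\psi^e_t=\psi(\cdot-z_t^e),
\]
and define the martingales
\[
M^{e,\phi}=M(\phi^e\ind_{(k,k+1]}),\qquad M^{e,\psi}=M(\psi^e\ind_{(k,k+1]}).
\]
Write $D_t^e=\max(|M_t^{e,\phi}|,|M_t^{e,\psi}|)$. Define a stopping time by
\[
\tau_e=\begin{cases}(k+1)\wedge\inf\{t\ge k:D^e_t\ge\beta\}&\text{if $(z,k)$ is good},\\ k&\text{otherwise.}\end{cases}
\]
The edge $e$ is \emph{closed} if $D^e_{\tau_e}\ge\beta$, and \emph{open} otherwise. The next lemma is a statement about individual trajectories. It is proved in Section~\ref{sec:path}.

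\begin{lemma}\label{lem:path}
Suppose that $(z,k)$ is good, that $T\in[k,k+1]$, and that $D_t^e\le\beta$ for all $t\in[k,T]$. Then, for $t\in[k,T]$,
\begin{equation}\label{eq:path1}
\langle u_t,\psi_t^e\rangle\le B+(k+1-t),\qquad \langle u_t,\phi_t^e\rangle\ge h-\beta(k+1-t).
\end{equation}
Moreover, with $C_2=B+1+2B(C_1+1)$,
\begin{equation}\label{eq:path2}
\int_k^T\langle u_s,(1+K_s)\psi^e_s\rangle\,ds\le C_2 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\textbf{Item 1.} The origin is good, since $\langle u_0,\phi\rangle\ge u_0(0)\ge a\ge h$, while $u_0\le1$ and \eqref{eq:psi2} give $\langle u_0,\psi\rangle\le C_1\le B$. If an open edge starts at a good point, then Lemma~\ref{lem:path} applies with $T=k+1$, and \eqref{eq:path1} shows that its endpoint is good. By induction, on every edge $e$ of an open path from the origin,
\[
\langle u_t,\phi_t^e\rangle\ge h/2\qquad\text{and}\qquad\langle u_t,\psi_t^e\rangle\le2B
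\]
throughout the time interval of $e$. Choose $\rho$ such that $\phi(x)\le\frac h{8B}\psi_0(x)$ for $\|x\|>\rho$. Particles at distance more than $\rho$ from $z_t^e$ then contribute at most $h/4$ to $\langle u_t,\phi^e_t\rangle$. So there is a particle within distance $\rho$ of $z_t^e\in t[v_1,v_2]$.

\medskip\noindent\textbf{Item 2.} Let $e_1,\dots,e_n$ be distinct edges, with starting times $k_1,\dots,k_n$. If they are all closed, there are weights $f_i\in\{\phi,\psi\}$ and signs $\sigma_i\in\{-1,1\}$ with
\begin{equation}\label{eq:sum}
\sum_{i=1}^n\sigma_iM^{e_i,f_i}_{\tau_{e_i}}\ge\beta n .
\end{equation}
Fix one of the $4^n$ choices of weights and signs, and define the predictable families
\[
F_s(x)=\sum_{i=1}^n\ind_{\{k_i<s\le\tau_{e_i}\}}\,\sigma_if_i(x-z_s^{e_i}),
\qquad
G_s(x)=\sum_{i=1}^n\ind_{\{k_i<s\le\tau_{e_i}\}}\,\psi(x-z_s^{e_i}).
\]
The left side of \eqref{eq:sum} equals $M_t(F)$ for $t=1+\max_ik_i$.

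Below, $C$ is a constant that may change between occurrences and does not depend on $n$ or on the edges. Since $\phi\le C\psi_0\le C\psi$, we have $|F|\le CG$. At a given time $s$, the edges that contribute to $G_s$ share their starting time. Those with a given velocity sit at distinct points of an arithmetic progression with difference $v_2-v_1$. Hence $G\le2C_1$ by \eqref{eq:psi2}.

It follows that the jumps of $M(F)$ are bounded by $C/N$, and that $F^2\le CG$. Also, $\sum_yp(y)G_s(x+y)\le C_1G_s(x)$ by \eqref{eq:psi1}. Inserting these bounds into \eqref{eq:QV} gives
\[
\langle M(F)\rangle_t\le\frac CN\sum_{i=1}^n\int_{k_i}^{\tau_{e_i}}\langle u_s,(1+K_s)\psi^{e_i}_s\rangle\,ds\le\frac{Cn}N .
\]
For the last inequality, the $i$th integral vanishes unless $e_i$ starts at a good point, and in that case we let $T\uparrow\tau_{e_i}$ in \eqref{eq:path2}. By Lemma~\ref{lem:Bernstein}, the event \eqref{eq:sum} has probability at most
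\[
\exp\Big(-\frac{\beta^2n^2}{2(Cn/N+C\beta n/N)}\Big)\le e^{-c_0Nn},\qquad\text{where }c_0=\frac{\beta^2}{4C}.
\]
Summing over the $4^n$ choices completes the proof.
\end{proof}

\section{Remaining proofs of lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:phi}}\label{sec:phi}

The operator $A-v\cdot\nabla$ multiplies the function $e^{\theta\cdot x}$ by
\[
\Gamma(\theta)=1+m(\theta)-\theta\cdot v .
\]
We first show that $\Gamma$ is bounded below by a multiple of $1+\|\theta\|$, even after a small perturbation. We then compare $\phi$ locally with an exponential.

\medskip\noindent\textbf{Step 1.}
Choose $r>0$ such that $\mathcal I_1$ contains the closed ball of radius $r$ around $v$. Applying \eqref{eq:I1} to $v+r\theta/\|\theta\|$ gives $\Gamma(\theta)\ge r\|\theta\|$. Also $\Gamma(0)=1$. For $\alpha>0$, let
\[
\Gamma_\alpha(\theta)=1-\gamma-\theta\cdot v+\gamma\sum_{\|y\|\le1/\alpha}p(y)\exp\big(\theta\cdot y-\alpha(1+\|\theta\|)\big).
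\]
As $\alpha\downarrow0$, we have $\Gamma_\alpha\to\Gamma$ uniformly on compact sets, by \eqref{eq:p}. Fix $\alpha$ so small that $\Gamma_\alpha>0$ on the ball $\{\|\theta\|\le3/r\}$ and $\Gamma_\alpha\ge2$ on its boundary. The function $\Gamma_\alpha$ is convex along each ray from the origin, and $0<\Gamma_\alpha(0)\le1$. Therefore $\Gamma_\alpha(\theta)\ge r\|\theta\|/3$ outside the ball. So there is $c>0$ with
\begin{equation}\label{eq:Gamma}
\Gamma_\alpha(\theta)\ge c(1+\|\theta\|)\qquad\text{for all }\theta\in\R^d .
\end{equation}

\medskip\noindent\textbf{Step 2.}
Let $q=2d+2$ and $g(x)=\eta\|x\|^q$. Fix $x$ and put $\theta=-\nabla g(x)$, so that $\nabla\phi(x)=\theta\phi(x)$ and $\|\theta\|=q\eta\|x\|^{q-1}$. By Taylor's formula, for $\|y\|\le1/\alpha$,
\[
g(x+y)-g(x)+\theta\cdot y\le\eta C(1+\|x\|)^{q-2}\le\eta\big(\alpha q\|x\|^{q-1}+C'\big),
\]
where $C$ and $C'$ depend only on $\alpha$ and $d$. If $\eta\le\alpha/C'$, the right side is at most $\alpha(1+\|\theta\|)$, and so
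\[
\phi(x+y)\ge\phi(x)\exp\big(\theta\cdot y-\alpha(1+\|\theta\|)\big).
\]
Discarding the non-negative terms $\gamma p(y)\phi(x+y)$ with $\|y\|>1/\alpha$ and using \eqref{eq:Gamma}, we obtain
\[
\frac{A\phi(x)-v\cdot\nabla\phi(x)}{\phi(x)}\ge\Gamma_\alpha(\theta)\ge c\big(1+q\eta\|x\|^{2d+1}\big).
\]
This implies \eqref{eq:phi}.\qed

\subsection{Proof of Lemma~\ref{lem:path}}\label{sec:path}

To lighten the notation take $k=0$, and write
\[
\Phi_t=\langle u_t,\phi_t^e\rangle,\quad\Psi_t=\langle u_t,\psi_t^e\rangle,\quad
\tilde\Phi_t=\Phi_t-M_t^{e,\phi},\quad\tilde\Psi_t=\Psi_t-M_t^{e,\psi}.
\]
On $[0,T]$, the functions $\tilde\Phi$ and $\tilde\Psi$ are absolutely continuous and stay within $\beta$ of $\Phi$ and $\Psi$. They start from $\tilde\Phi_0\ge h$ and $\tilde\Psi_0\le B$. We will use the elementary fact that an absolutely continuous function $w$ with $w(0)\ge0$, and with $w'\ge0$ almost everywhere on $\{w<0\}$, is non-negative.

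\medskip\noindent\textbf{Step 1: upper bound on $\Psi$.}
By \eqref{eq:Lambda} we have $K_t\ge\lambda u_t$. By the Cauchy--Schwarz inequality and \eqref{eq:psi2}, $\Psi_t^2\le C_1\langle u_t^2,\psi_t^e\rangle$. So \eqref{eq:drift} and \eqref{eq:psi1} give
\begin{equation}\label{eq:Psidrift}
\tilde\Psi_t'\le C_1\Psi_t-\langle u_t,K_t\psi_t^e\rangle\le C_1\Psi_t-\lambda\Psi_t^2/C_1 .
\end{equation}
If $\tilde\Psi_t>B-t$, then $\Psi_t\ge B-2$, and hence $\tilde\Psi_t'\le-1$ by \eqref{eq:B}. Thus $\tilde\Psi_t\le B-t$ on $[0,T]$. This proves the first bound in \eqref{eq:path1}, and in particular $\Psi_t\le2B$. Integrating the first inequality in \eqref{eq:Psidrift} and using $\tilde\Psi_T\ge-1$, we get
\[
\int_0^T\langle u_s,K_s\psi_s^e\rangle\,ds\le B+1+2BC_1 .
\]
Adding $\int_0^T\Psi_s\,ds\le2B$ gives \eqref{eq:path2}.

\medskip\noindent\textbf{Step 2: the killing rate.}
We claim that, for $t\in[0,T]$,
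\begin{equation}\label{eq:K}
\Phi_t\le2h\quad\Longrightarrow\quad K_t(x)\le\frac{c_1}2(1+\|x-z_t^e\|)^{2d+1}\quad\text{for all }x\in\Z^d.
\end{equation}
Let $K_t^{\mathrm{far}}(x)=\sum_{\|y\|>R}\Lambda(y)\xi_t(x-y)$. The definition \eqref{eq:psidef} of $\psi$ and Step~1 give
\[
\sum_x\big(u_t(x)+\ep^{-1}K_t^{\mathrm{far}}(x)\big)\psi_0(x-z_t^e)=\Psi_t\le2B .
\]
Keeping a single term and recalling that $\ep=c_1/(8B)$, we find
\[
K^{\mathrm{far}}_t(x)\le\frac{2B\ep}{\psi_0(x-z_t^e)}\le\frac{c_1}4(1+\|x-z_t^e\|)^{2d}.
\]
In the same way, $u_t(x')\le2B/\psi_0(x'-z_t^e)$ for every site $x'$. If $\Phi_t\le2h$, then also $u_t(x')\le2h/\phi(x'-z_t^e)$. For $\|x'-x\|\le R$ we have $1+\|x'-z_t^e\|\le(1+R)(1+\|x-z_t^e\|)$, so \eqref{eq:h} yields
\[
K_t(x)-K_t^{\mathrm{far}}(x)\le\max_{\|x'-x\|\le R}u_t(x')\le\frac{c_1}4(1+\|x-z_t^e\|)^{2d+1}.
\]
The sum of the last two bounds gives \eqref{eq:K}.

\medskip\noindent\textbf{Step 3: lower bound on $\Phi$.}
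If $\tilde\Phi_t<h+\beta t$, then $\Phi_t\le h+2\beta\le2h$. By \eqref{eq:drift}, \eqref{eq:phi} and \eqref{eq:K}, it follows that
\begin{equation}\label{eq:Phidrift}
\tilde\Phi_t'\ge\tfrac12c_1\Phi_t\ge0\qquad\text{almost everywhere on }\{t:\tilde\Phi_t<h+\beta t\}.
\end{equation}
This shows first that $\tilde\Phi_t\ge h$ on $[0,T]$, and hence that $\Phi_t\ge h/2$. The derivative in \eqref{eq:Phidrift} is then at least $c_1h/4=\beta$. Therefore $\tilde\Phi_t\ge h+\beta t$ on $[0,T]$, which gives the second bound in \eqref{eq:path1}.\qed

\end{document}
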